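# Localized and resonant polar optical phonons at GaAs|Al$_x$Ga$_{1-x}$As interfaces: exact solution and bound states in the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dispersive continuum model of polar optical phonons is solved in closed form for a single interface, metallized or not. We obtain necessary and sufficient conditions for a localized mode for all $0<x<1$ and all in-plane wavevectors $\kappa\le 8\times10^7$ cm$^{-1}$. At most one such mode lies above the bulk continuum, and none of any kind exists for $\kappa\le10^7$ cm$^{-1}$. For every $x\ge0.85$ the non-metallized interface has, at a suitable $\kappa$, a strictly localized mode *inside* the LO continuum. This never happens for $x\le0.528$ or after metallization. At $x=1$ the mode is explicit, and the Fuchs–Kliewer resonance turns into it continuously. The anomaly previously reported near $x=0.53$ coincides with a crossing of two bulk thresholds, whose line shape we derive.

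## I. Introduction

Polar optical vibrations of a heterostructure must satisfy both mechanical and electrostatic matching conditions. The dielectric model keeps only the latter and gives a sharp interface mode [1]. A continuum theory that keeps both was formulated in [2] and has been applied extensively to quantum wells [3–5]. Once dispersion is included, the interface mode mixes with propagating LO waves. This mixing is described by Ridley's hybrid theory, which for a single interface uses a rigid wall [6], and by the nonlocal optics of Gubbin and De Liberato [7]. A rigorous spectral theory has recently been given for the related hydrodynamic model of plasmons [8]. It concerns bounded particles with a hard wall and no shear.

The single GaAs|Al$_x$Ga$_{1-x}$As interface with full matching was studied numerically in [9]. Chubykalo, Contreras-Solorio and Mora-Ramos [10] then followed its spectral strength as a function of $x$, mainly at $\kappa=4\times10^6$ cm$^{-1}$. They reported localized modes at the bulk thresholds and a resonant mode that fades below $x\simeq0.5$. For a metallized interface with $x$ between $0.5292$ and $0.5308$, they found two peaks, one on each side of the transverse threshold, and left their explanation open. The abstract of the journal version speaks of a new interface mode [11].

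A computed peak does not show whether a mode is localized, so here we treat the question analytically. The main new finding is a family of optical phonons that are degenerate with propagating LO waves but do not radiate. Such bound states in the continuum are known for acoustic waves [12,13]. We know of no earlier example for a single interface in the present model. Two ideas in the proofs are borrowed: the monotone impedance used for Stoneley waves [14], and the winding number used for photonic bound states [15]. All numbers below are direct evaluations of the displayed formulas.

## II. Theoretical aspects of the model and its exact solution

GaAs ($j=1$) fills $z>0$ and the alloy ($j=2$) fills $z<0$. Put $\lambda=\omega^2$, $L=\omega_{LO}^2$, $T=\omega_{TO}^2$, $M=\rho\beta_L^2$, $\mu=\rho\beta_T^2$ and $\hat\epsilon=\epsilon/4\pi$, where $\epsilon$ is the high-frequency dielectric constant. In each medium [2]

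$$\rho(\lambda-T)\mathbf u+\nabla\cdot\boldsymbol\tau=\alpha\nabla\varphi,\qquad \hat\epsilon\,\nabla^2\varphi=\alpha\nabla\cdot\mathbf u, \tag{1}$$

$$\tau_{ik}=-(M-2\mu)\delta_{ik}\nabla\cdot\mathbf u-\mu(\partial_iu_k+\partial_ku_i),\qquad \alpha=\sqrt{\hat\epsilon\rho(L-T)} .$$

The quantities $\mathbf u$, $\varphi$, $\tau_{zk}$ and $\alpha u_z-\hat\epsilon\,\partial_z\varphi$ are continuous at $z=0$. At a metallized interface the last condition is replaced by $\varphi(0)=0$.

All fields vary as $e^{i\kappa y}$ with $\kappa>0$. A *localized mode* is a nonzero solution with real $\lambda$ that is square integrable in $z$. The bulk bands extend downwards from the thresholds $\lambda_L=L-\beta_L^2\kappa^2$ and $\lambda_T=T-\beta_T^2\kappa^2$. Define

$$l_j=\frac{\sqrt{\lambda-\lambda_{Lj}}}{\beta_{Lj}\kappa},\quad t_j=\frac{\sqrt{\lambda-\lambda_{Tj}}}{\beta_{Tj}\kappa},\quad p_j=\frac{M_j}{\mu_1}(1+l_j),\quad q_j=\frac{\mu_j}{\mu_1}(1+t_j), \tag{2}$$

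with principal square roots, taken at $\lambda+i0$ on the real axis. In the derivations we use units with $\kappa=\mu_1=1$. Then $\rho(\lambda-T)=(t-1)q$ and $\rho(\lambda-L)=(l-1)p$.

The shear-horizontal displacement decouples. Its surface Green function is $(\mu_1t_1+\mu_2t_2)^{-1}$. It has no localized mode, since decay on both sides requires $t_1,t_2>0$.

For the other components, consider first $z>0$. Write $u_y=iv$, $u_z=w$, $d=w'-v$ and $c=v'-w$. Equations (1) become

$$(t-1)qv=Md+\alpha\varphi+\mu c',\qquad (t-1)qw=(Md+\alpha\varphi)'+\mu c,\qquad \hat\epsilon(\varphi''-\varphi)=\alpha d. \tag{3}$$

They imply $d''=l^2d$ and $c''=t^2c$. A decaying solution therefore has

$$d=-(1+l)Ae^{-lz},\qquad c=-(1+t)Be^{-tz},$$

where $A=0$ if $\lambda\le\lambda_L$ and $B=0$ if $\lambda\le\lambda_T$. The definitions of $c,d$ and the Poisson equation then give

$$v+w=Ae^{-lz}+Be^{-tz},\qquad (v-w)'+(v-w)=c-d,\qquad \hat\epsilon(\varphi'+\varphi)=\alpha Ae^{-lz}. \tag{4}$$

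Conversely, (4) defines decaying fields for any values of $v-w$ and $\varphi$ at $z=0$. The residuals $f_1,f_2$ of the first two equations (3) obey $f_1'=f_2$ and $f_2'=f_1$, and they decay. Hence they vanish exactly when $f_1(0)=0$.

From now on $v,w,\varphi$ denote values at $z=0$. Put $s=A-w=v-B$. The condition $f_1(0)=0$ reads $pA-qB+(t-1)qs=\alpha\varphi$, and the boundary fluxes are

$$\tau_{zy}=i(qB-2\mu w),\qquad \tau_{zz}=pA-2\mu v,\qquad \alpha w-\hat\epsilon\varphi'=\hat\epsilon\varphi-\alpha s .$$

The lower half-space follows by reflection, which reverses $w$. Set

$$A_1=s_1+w,\quad A_2=s_2-w,\quad B_j=v-s_j,\quad r=\mu_2/\mu_1,\quad \eta=2(1-r).$$

The whole matching problem is then

$$q_1B_1+q_2B_2=\eta w,\qquad p_1A_1-p_2A_2=\eta v, \tag{5}$$

$$p_jA_j-q_jB_j+(t_j-1)q_js_j=\alpha_j\varphi\qquad(j=1,2), \tag{6}$$

$$(\hat\epsilon_1+\hat\epsilon_2)\varphi=\alpha_1s_1+\alpha_2s_2 . \tag{7}$$

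These are the stationarity conditions of the quadratic form

$$Q=\sum_{j}\Big[p_jA_j^2+q_jB_j^2+(l_j-1)p_js_j^2+\hat\epsilon_j\big(\varphi-\alpha_js_j/\hat\epsilon_j\big)^2\Big]-2\eta vw \tag{8}$$

in $(v,w,\varphi,s_1,s_2)$. Let $\mathcal M$ be its symmetric matrix. The jumps of $\tau_{zy}/i$, $\tau_{zz}$ and the electric flux are half the derivatives of $Q$ with respect to $v,w,\varphi$. The surface Green function $\mathcal G_s$ is therefore the $(v,w,\varphi)$ block of $\mathcal M^{-1}$. Eliminating $s_1,s_2$ gives

$$\mathcal G_s^{-1}=\begin{pmatrix}q_1+q_2&-\eta&0\\-\eta&p_1+p_2&0\\0&0&\hat\epsilon_1+\hat\epsilon_2\end{pmatrix}-\sum_j\frac{\mathbf n_j\mathbf n_j^{\mathsf T}}{\Delta_j}, \tag{9}$$

with $\Delta_j=p_j+t_jq_j$, $\mathbf n_1=(q_1,-p_1,\alpha_1)^{\mathsf T}$ and $\mathbf n_2=(q_2,p_2,\alpha_2)^{\mathsf T}$. For a metallized interface, replace (7) by $\varphi=0$ and delete the $\varphi$ row and column of $\mathcal M$ and of (9). The spectral strength is $\mathcal N=-\pi^{-1}\,\mathrm{Im}\,\mathrm{Tr}\,\mathcal G_s$, plus the shear-horizontal term.

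So far the two media are arbitrary. We now adopt the parameters of [10], with frequencies in cm$^{-1}$ and $\xi=1-x$:

$$\rho=5.36-1.60x,\quad \epsilon=10.89-2.73x,\quad \beta_L^2=2.91\times10^{-12}\xi,\quad \beta_T^2=3.12\times10^{-12}\xi,$$

$$\omega_{LO}=292.37-52.83x+14.44x^2,\qquad \omega_{TO}=268.50-5.16x-9.36x^2 .$$

Reference [10] also lists a static dielectric constant, which does not satisfy the Lyddane–Sachs–Teller relation with these frequencies. We fix $\alpha$ from the frequencies, as in (1).

We shall use the abbreviations

$$K=\beta_{T1}^2\kappa^2,\quad \gamma=\frac{2.91}{3.12},\quad \hat\rho=\frac{\rho_2}{\rho_1},\quad a=\frac{\alpha_2}{\alpha_1},\quad S=\frac{\epsilon_1(L_1-T_1)}{\epsilon_1+\epsilon_2},\quad \sigma=\frac SK .$$

Thus $r=\xi\hat\rho$, $p_1=\gamma(1+l_1)$, $q_1=1+t_1$, $p_2=\gamma r(1+l_2)$ and $q_2=r(1+t_2)$. The data give $L_1-T_1=13388$ and

$$L_1-L_2\ge20974\,x,\qquad L_2-T_2=\xi(23.87-23.8x)(560.87-57.99x+5.08x^2). \tag{10}$$

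The quantities $r$, $a$, $a^2/r$ and $(L_2-T_2)/\xi$ decrease with $x$, while $S$ and $T_1-T_2$ increase. Bounds on them can therefore be checked at end points.

Unless stated otherwise, $0<x<1$ and $\kappa\le8\times10^7$ cm$^{-1}$. Then $\eta>0$, $\lambda_{L1}>\lambda_{L2}$ and $\lambda_{Lj}>\lambda_{Tj}$. We also have

$$\gamma l_2^2=t_2^2-(1-\gamma)-\frac{L_2-T_2}{\xi K}, \tag{11}$$

so that $0<p_2<q_2$ whenever $\lambda\ge\lambda_{L2}$.

## III. Results and conclusions

### A. Localized modes above the continuum

*For either kind of interface there is at most one localized mode with $\lambda>\lambda_{L1}$. It exists if and only if $\det\mathcal G_s^{-1}<0$ at $\lambda=\lambda_{L1}$. It does not exist for $\kappa\le10^7$ cm$^{-1}$.*

For $\lambda\ge\lambda_{L1}$ the form (8) is real. On the subspace $w=0$ it equals

$$\sum_j\big[q_jB_j^2+l_jp_js_j^2+\hat\epsilon_j(\varphi-\alpha_js_j/\hat\epsilon_j)^2\big],$$

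which is positive definite because $l_2>0$. Let $H(\lambda)$ be the minimum of $Q$ at $w=1$. Then $H$ has the sign of $\det\mathcal M=\Delta_1\Delta_2\det\mathcal G_s^{-1}$, and each zero of $H$ gives exactly one mode.

The coefficients $p_j$, $q_j$ and $(l_j-1)p_j$ increase strictly and without bound with $\lambda$. At $w=1$, $A_1$ and $s_1$ cannot both vanish. Hence $H$ is continuous, strictly increasing and eventually positive. This proves the first two statements, for any pair of media with the same ordering of thresholds.

For the third, take $l_1=0$. In (8), drop $q_2B_2^2$, use $p_2A_2^2\ge\gamma rA_2^2$, and minimize over $\varphi$. With $b=a\epsilon_1/\epsilon_2$, $C=s_1-bs_2$ and $D=\gamma(b-r)-\eta b$, this gives

$$Q\ge\gamma w^2+q_1B_1^2+\frac{\sigma\epsilon_2}{\epsilon_1}C^2+\gamma rl_2^2s_2^2+2w\big[-\eta B_1+(\gamma-\eta)C+Ds_2\big].$$

We have $\hat\rho\le\epsilon_2/\epsilon_1\le1$ and, by (10), $\hat\rho\xi^2\le(L_2-T_2)/(L_1-T_1)\le1$. Hence $r\le b\le1$ and $D^2\le\eta^2\le5.2x$.

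For $\kappa\le10^7$ cm$^{-1}$ we have $K\le312$. Then $q_1>7.5$, $\sigma\epsilon_2/\epsilon_1>18$ and $\gamma rl_2^2=\hat\rho(\lambda_{L1}-\lambda_{L2})/K>46x$. Completing the squares,

$$H(\lambda_{L1})\ge\gamma-\frac4{7.5}-\frac{1.14}{18}-\frac{5.2}{46}>0 .$$

The mode does occur at shorter wavelengths. For $x=0.9$ and $\kappa=6\times10^7$ cm$^{-1}$ one finds $(p_1+p_2)(q_1+q_2)<3<\eta^2$ at $\lambda_{L1}$. So $Q$ takes negative values already with $s_1=s_2=\varphi=0$.

### B. Localized modes inside the continuum

Call a localized mode *embedded* if $\lambda\le\lambda_{L1}$.

*A metallized interface has no embedded mode. A non-metallized interface has one exactly when $\max(\lambda_{T1},\lambda_{L2})<\lambda\le\lambda_{L1}$ and the two functions (14) vanish. This requires $x>0.528$ and $\kappa>2.6\times10^7$ cm$^{-1}$. For every $0.85\le x<1$ there is such a mode, with*

$$\omega_{TO}(x)<\omega<\omega_{TO}(0),\qquad 3.2\times10^7\ \mathrm{cm}^{-1}<\kappa<6.1\times10^7\ \mathrm{cm}^{-1}.$$

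**The criterion.** An embedded mode has $A_1=0$, so $w=-s_1$.

Suppose $\lambda\le\lambda_{L2}$. Then $A_2=0$ too, and (5) gives $v=0$. Hence $s_2=-s_1$ and $B_j=-s_j$, so a nonzero mode needs $t_1,t_2>0$. But (6) becomes $t_jq_js_j=\alpha_j\varphi$, which is incompatible with $s_2=-s_1\ne0$. Thus $\lambda>\lambda_{L2}$.

Suppose next that $B_1=0$, so $v=-w$. Then (5) gives

$$2v=A_2+B_2=-\eta v(1/p_2+1/q_2),$$

and all amplitudes vanish. Thus $\lambda>\lambda_{T1}$.

If $s_1=0$, then (5) gives $(q_1+q_2+\eta q_2/p_2)v=0$, and again all amplitudes vanish. We may therefore put $s_1=1$ and $v=-\theta$. Equations (5) become

$$q_1(1+\theta)+q_2(\theta+s_2)=\eta,\qquad p_2(1+s_2)=\eta\theta, \tag{12}$$

with solution

$$\theta=\frac{\eta+q_2-q_1}{q_1+q_2+\eta q_2/p_2},\qquad s_2=\frac{\eta\theta}{p_2}-1 . \tag{13}$$

Equation (6) with $j=1$ says that $\alpha_1\varphi$ equals $\Phi=q_1(t_1+\theta)$. The remaining equations, (6) with $j=2$ and (7), say that

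$$R_1=(\eta+q_2)\theta+t_2q_2s_2-a\Phi,\qquad R_2=\Phi-\sigma(1+as_2) \tag{14}$$

both vanish. At a metallized interface, $R_2=0$ is replaced by $\Phi=0$.

**Necessary conditions.** For $t_1\ge0$, $t_2>0$ and $0<p_2<q_2$, the equation $R_1=0$ alone implies

$$\theta>0,\qquad s_2>-1,\qquad t_1<1-r,\qquad 0<\Phi<1+t_1^2<2 . \tag{15}$$

Indeed, suppose $\theta\le0$. Then $s_2\le-1$, and $R_1=0$ gives $\Phi<0$. So $t_1<-\theta$ and $q_1(1+\theta)\le1$. But (12) gives $q_1(1+\theta)\ge\eta+q_2>2-r>1$. Hence $\theta>0$, and with it $s_2>-1$ and $\Phi>0$.

Now add the inequalities $t_2q_2s_2>-(\eta+q_2)\theta$ and $q_2(1+s_2)>\eta\theta$. The result is $q_2s_2>-r(1+\theta)$. Then (12) gives $q_1(1+\theta)<2-r$. Since $\Phi=q_1(1+\theta)-1+t_1^2$, this completes (15).

The inequality $\Phi>0$ rules out the metallized interface. For the non-metallized one, $\lambda>\lambda_{L2}$ means

$$T_1-L_2>K(1-t_1^2-\gamma\xi).$$

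By (15), $1-t_1^2>r(2-r)\ge\xi\hat\rho(1+x)\ge\xi$, so $L_2<T_1$. The two reststrahlen bands must therefore be disjoint, which requires $x>0.528$.

For these $x$ we have $a<0.4$ and $S>7150$. Then $R_2=0$ gives $K>S(1-a)/2>2145$, so $\kappa>2.6\times10^7$ cm$^{-1}$.

**Existence.** For $0.85\le x<1$ the data give

$$r<0.112,\quad a^2<0.112\,r,\quad \eta>1.776,\quad \hat\rho<0.747,\quad (L_2-T_2)/\xi<1876,$$

$$7492<S<7654,\qquad 5862<T_1-T_2<7587 .$$

In particular, $\nu=S/(T_1-T_2)$ lies between $0.98$ and $1.31$. We replace the unknowns $(\lambda,\kappa)$ by $(t_1,t_2)$, using

$$\frac{T_1-T_2}{K}=1-t_1^2+\xi(t_2^2-1),\qquad \lambda=T_1-K(1-t_1^2). \tag{16}$$

Consider the rectangle $0\le t_1\le1$, $1\le t_2\le0.7/r-1$, on which $2r\le q_2\le0.7$. There (11) and (16) give $\gamma l_2^2>\gamma-0.33>0$. The functions $R_1,R_2$ contain $K$ only through $1/K$, so they are real and continuous on the rectangle. Equation (13) gives $\theta\ge0$, and (12) gives

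$$R_1=\eta(t_2+\theta)-t_2q_1(1+\theta)-(t_2-1)q_2\theta-a\Phi . \tag{17}$$

At any zero of $R_1$ we have $t_2q_2s_2<a\Phi$ and $t_2q_2\ge2r$. Together with (15), this gives $|as_2|<0.112$. We now examine the four sides.

1. On $t_1=0$ we have $\Phi=\theta>0$. By (13), $s_2>0$ is equivalent to $\eta(\eta-1)>p_2(1+q_2)$. The left side exceeds $1.37$ and the right side is below $1.19$. Hence $R_1=(\eta+q_2-a)\theta+t_2q_2s_2>0$.

2. On $t_1=1$, (17) gives $R_1\le t_2(1+\theta)(\eta-2)<0$.

3. On $t_2=1$, suppose $R_1=0$. By (17) and (15),
$$t_1=1-2r-\frac{a\Phi}{1+\theta}>0.776-0.112(1+t_1^2),$$
so $t_1>0.6$. Then
$$R_2/q_1=t_1+\theta-\nu(1-t_1)(1+as_2)>0.6-1.31\times0.4\times1.112>0 .$$

4. On $q_2=0.7$ we have $\xi(t_2^2-1)=q_2(q_2-2r)/(r\hat\rho)>3.9$, so $\sigma>3.8$. If $R_1=0$, then $R_2<2-3.8\times0.888<0$.

The point $(R_1,R_2)$ thus lies in the right half-plane on side 1 and in the left half-plane on side 2. It can meet the vertical axis only above the origin on side 3, and only below the origin on side 4. It therefore winds once around the origin, and $R_1=R_2=0$ at some interior point.

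At that point $0<t_1<1<t_2$, so $T_2<\lambda<T_1$. Equation (16) gives $K(1-t_1^2)<7587$, and $R_2=0$ gives $Kt_1(1+t_1)<8512$. Use the first bound if $t_1\le\frac12$ and the second otherwise, to get $K<11400$. Also $K>0.888\,S/2>3300$. These are the stated bounds on $\kappa$.

Finally, $\gamma K<L_1-T_1$ implies $\lambda<\lambda_{L1}$, so the mode is embedded. This completes the proof.

Parts A and B together show that **no localized mode exists for $\kappa\le10^7$ cm$^{-1}$**. The threshold peaks called localized in [10] belong to the continuous spectrum.

### C. The resonant mode of the non-metallized interface

At $x=1$ the parameters give $p_2=q_2=\alpha_2=0$. The amplitude $s_2$ decouples from (8), which then describes a traction-free surface facing a passive dielectric.

*At such a surface there is a localized mode with*

$$\omega=\omega_{TO},\qquad \kappa^2=\kappa_*^2=\frac{\epsilon_1}{\epsilon_1+\epsilon_2}\,\frac{\omega_{LO}^2-\omega_{TO}^2}{2\beta_T^2}, \tag{18}$$

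*whatever the value of $\beta_L$. For the present data $\kappa_*=3.50\times10^7$ cm$^{-1}$ and the mode is embedded. It is the end point of a continuous branch of resonances that starts at the Fuchs–Kliewer frequency and has nonzero width for $0<\kappa<\kappa_*$.*

In ordinary units, and apart from the factor $e^{i\kappa y}$, the mode is

$$u_y=-i\kappa z\,e^{-\kappa z},\qquad u_z=(1+\kappa z)e^{-\kappa z}\quad(z>0),\qquad \varphi=-\frac{2\mu_1\kappa}{\alpha_1}e^{-\kappa|z|}.$$

Substitution verifies (1) at $\lambda=T_1$ and the vanishing of both tractions. The electric matching condition is $2\mu_1\kappa^2(\hat\epsilon_1+\hat\epsilon_2)=\alpha_1^2$, which is (18). The field has $\nabla\cdot\mathbf u=0$, so it contains no LO wave.

To follow the branch, write $t=t_1$ and eliminate $v,w,\varphi$ from (8) with $\eta=2$. The secular equation is $F(t)-\sigma=E(t)$, where

$$F(t)=t^2+3-\frac4{1+t},\qquad E(t)=4\Big(\frac{t-1}{t+1}\Big)^2\Big(p_1-\frac4{1+t}\Big)^{-1}. \tag{19}$$

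Here $p_1=\gamma(1+ik)$ and $\gamma k^2=(1+\epsilon_2/\epsilon_1)\sigma+1-\gamma-t^2$. The choice $\mathrm{Re}\,k>0$ gives the continuation from $\mathrm{Im}\,\lambda>0$.

For $\kappa\le\kappa_*$ we have $\sigma\ge2$. Let $t_0\ge1$ solve $F(t_0)=\sigma$, so that $\sigma\ge t_0^2+1$. In the disc $|t-t_0|\le\frac14$,

$$\mathrm{Re}\,\gamma k^2\ge1.74(t_0^2+1)-(t_0+\tfrac14)^2,\qquad \Big|\mathrm{Im}\frac4{1+t}\Big|<0.33 .$$

The first bound exceeds $1.91$, and it exceeds $3.6$ if $t_0\ge2$. Since $\mathrm{Re}\,k\ge\sqrt{\mathrm{Re}\,k^2}$, the modulus of $p_1-4/(1+t)$ exceeds $1$, and it exceeds $1.5$ if $t_0\ge2$.

Put $u=t_0-\frac34$. The prefactor in $E$ has modulus at most $4u^2/(u+\frac32)^2\le2u/3$. On the other hand,

$$\mathrm{Re}\,\frac{F(t)-\sigma}{t-t_0}=\mathrm{Re}\Big[t+t_0+\frac4{(1+t)(1+t_0)}\Big]>2t_0-\tfrac14 .$$

On the boundary circle, therefore, $|F-\sigma|>u/2+5/16>|E|$, both for $t_0\le2$ and for $t_0\ge2$. By Rouché's theorem the disc contains exactly one root. It is simple, so it depends continuously on $\kappa$.

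For real $t$, $E$ is real only at $t=1$. The root is thus real only when $\sigma=2$, where it is the mode (18). As $\kappa\to0$ we have $E=O(\kappa)$, so $\lambda=T_1+S-4K+O(\kappa^3)$. The limit $T_1+S$ is the squared Fuchs–Kliewer frequency, which proves the statement.

*For each $0<x<1$ the resonance exists at sufficiently small $\kappa$, with a width of first order in $\kappa$.*

Let $\lambda_0$ be the root of the dielectric-model equation $\sum_j\epsilon_j(\lambda-L_j)/(\lambda-T_j)=0$ between $\max(T_1,L_2)$ and $L_1$. It exists and is simple, because the left side has positive derivative there and changes sign. Define

$$\frac1{Z_L}=\sum_j\frac1{\rho_j\beta_{Lj}\sqrt{\lambda-L_j}},\qquad \frac1{Z_T}=\sum_j\frac1{\rho_j\beta_{Tj}\sqrt{\lambda-T_j}} .$$

Eliminate $v,w,\varphi$ from (8) and restore the units. Near $\lambda_0$ this leaves the analytic form

$$\sum_j\rho_j(\lambda-T_j)s_j^2-\frac{(\alpha_1s_1+\alpha_2s_2)^2}{\hat\epsilon_1+\hat\epsilon_2}+\kappa\big[Z_L(s_1+s_2)^2+Z_T(s_1-s_2)^2\big]+O(\kappa^2).$$

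At $\kappa=0$ and $\lambda=\lambda_0$ its null vector is $s_j=\alpha_j/[\rho_j(\lambda_0-T_j)]$. The implicit function theorem gives the pole

$$\lambda=\lambda_0-\kappa\,\frac{Z_L(s_1+s_2)^2+Z_T(s_1-s_2)^2}{\rho_1s_1^2+\rho_2s_2^2}+O(\kappa^2). \tag{20}$$

At $\lambda_0$ we have $\mathrm{Im}\,Z_L>0$, $Z_T$ real and $s_j>0$, so the first-order width is nonzero.

At $x=0.9$, $\sqrt{\lambda_0}=282.3$ cm$^{-1}$, close to the $282.6$ cm$^{-1}$ of [10]. At $\kappa=4\times10^6$ cm$^{-1}$ the first-order half-width is about $0.1$ cm$^{-1}$ for $x=0.9$ and $0.5$ cm$^{-1}$ for $x=0.5$. Formula (20) is regular at $x=0.5$, which suggests that the fading seen there is broadening.

### D. The metallized interface near $x=0.53$

The LO threshold of the alloy crosses the transverse threshold of GaAs at the concentration $x_c$ given by

$$\omega_{LO}^2(x_c)-\beta_L^2(x_c)\kappa^2=\omega_{TO}^2(0)-\beta_T^2(0)\kappa^2 . \tag{21}$$

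For $\kappa=4\times10^6$ cm$^{-1}$ this gives $x_c=0.5294$, inside the narrow window of [10]. For $\kappa=2\times10^6$ cm$^{-1}$ it gives $0.5284$, consistent with the slight dependence on $\kappa$ noted there.

Put $\zeta=(\lambda-\lambda_{T1})/K$ and $\delta=(\lambda_{L2}-\lambda_{T1})/K$. *As $\kappa\to0$, uniformly for bounded $\zeta$ and $\delta$,*

$$\pi\mathcal N=-\mathrm{Im}\,\frac1{\zeta+\sqrt\zeta+m+n\sqrt{\zeta-\delta}}+O(\kappa), \tag{22}$$

*in units of $1/(\mu_1\kappa)$, with $m=\gamma r\simeq0.37$ and $n=\hat\rho\sqrt{\gamma\xi}\simeq0.56$.*

In this limit $|p_1|$, $q_2$ and $t_2$ are of order $1/\kappa$. In (9) the $vv$ entry is $q_2+O(1)$, the $vw$ entry is bounded, and the $ww$ entry is

$$\sum_j\frac{p_jt_jq_j}{\Delta_j}=t_1q_1+p_2+O(\kappa).$$

The quantity $t_1q_1+p_2$ is the denominator in (22), and it has no real zero. The shear-horizontal term is $O(\kappa)$. This proves (22).

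Write that denominator as $X+iY$, so that the line shape is $Y/(X^2+Y^2)$. It has two properties.

- *It has no peak above the transverse threshold.* It vanishes for $\zeta>\max(0,\delta)$. For $0<\zeta<\delta$ its derivative has the sign of $n^2(Y^2-X^2)-4XX'Y^2$, which is negative because $XX'>\frac12$.
- *It has two maxima below that threshold when $\delta<0$ and $\delta+m<-\sqrt{-\delta}$*, that is, for $\delta\lesssim-1.66$. At $\zeta=\delta$ we then have $X<-Y<0$. Moving a small distance $\varepsilon$ to the right adds $n\sqrt\varepsilon$ to $X$ at leading order, and moving to the left adds it to $Y$. Both changes raise the strength. The line shape vanishes at $\zeta=0$ and at $-\infty$, so it has a maximum on each side of the alloy threshold.

The first property has a counterpart at the wavevectors actually used in [10]. *For $0.52\le x\le0.54$, $\kappa\le4\times10^6$ cm$^{-1}$ and $\max(\lambda_{T1},\lambda_{L2})<\lambda<\lambda_{L1}$,*

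$$\pi\mathcal N\le\frac{2}{\gamma|l_1|}. \tag{23}$$

Here $\mathrm{Im}\,\mathcal M=\gamma|l_1|\,\mathbf e\mathbf e^{\mathsf T}$, where $\mathbf e$ is the coefficient vector of $A_1=s_1+w$. A null vector of $\mathcal M$ would have $A_1=0$, which part B excludes. So $\boldsymbol\psi=\mathcal M^{-1}\mathbf e$ exists, and $-\mathrm{Im}\,\mathcal M^{-1}=\gamma|l_1|\,\boldsymbol\psi\boldsymbol\psi^\dagger$. In terms of the components of $\boldsymbol\psi$,

$$\pi\mathcal N=\gamma|l_1|\,(|v|^2+|w|^2),\qquad \gamma|l_1||A_1|^2=-\mathrm{Im}\,A_1\le|A_1| .$$

It suffices to show that $|v|,|w|\le|A_1|$. Put

$$g_v=q_2-q_2^2/\Delta_2,\qquad g_w=p_2t_2q_2/\Delta_2,\qquad h=\eta+p_2q_2/\Delta_2 .$$

Eliminate $s_2$ from $\mathcal M\boldsymbol\psi=\mathbf e$. The $v$ row, and the difference of the $s_1$ and $w$ rows, give

$$q_1s_1=(q_1+g_v)v-hw,\qquad t_1q_1s_1=(q_1-h)v+g_ww .$$

Up to a common factor, the solution is

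$$v=g_w+t_1h,\qquad w=t_1^2+t_1g_v+h-1,\qquad s_1=g_w+h+\frac{g_vg_w-h^2}{q_1}.$$

In the stated range $0.385<r<0.406$, and (11) gives $t_2>10.8$. Together with $\gamma r\le p_2<q_2$, these imply $g_v>4$, $g_w>0.35$ and $1<h<2-r<1.62$. Hence $v,w>0$ and $s_1>g_w$. It follows that $A_1>w$ and

$$A_1-v=(s_1-g_w)+t_1^2+t_1(g_v-h)+h-1>0,$$

which proves (23).

At $\kappa=4\times10^6$ cm$^{-1}$ the bound (23) is about $0.13$ near the threshold. For comparison, the leading term of (22) equals $1.05$ at $\delta=0$, $\zeta=-m$. For $x_c\le x\le0.5308$, which is most of the reported window, the bound covers every frequency between the transverse and LO thresholds of GaAs.

The model as specified in Section II thus has a sharp anomaly at the concentration found in [10], produced by the threshold crossing. It has no additional localized mode there, and it does not reproduce a strong peak above the transverse threshold. We cannot tell from the published description where that numerical peak originates.

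Two limitations remain. Equations (14) decide the existence of embedded modes at every $x$, but we have located their onset only between $0.528$ and $0.85$. These modes also lie at roughly a third to a half of the distance to the zone boundary, where an isotropic parabolic model without damping is only a qualitative guide. They depend on the mechanical matching: a rigid wall gives $A=s=-B$, so $A=0$ forces the whole field to vanish. A lattice-dynamical search for a minimum of the interface-phonon linewidth near (18) would therefore test which matching condition a real interface obeys.
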